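\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem,float}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\asp}{\operatorname{asp}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
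\title{\Large\bfseries The Risk of Two-Dimensional Total Variation Denoising\\ at Every Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the risk of two-dimensional total variation (TV) denoising at every signal, up to logarithmic factors. The result holds on a grid of $N$ vertices under independent $N(0,\sigma^2)$ noise, for every regularization parameter $\lambda\ge C\sigma(\log N)^{3/4}$. The risk is bounded above and below by the sum of three deterministic quantities: the error of the estimator on noiseless data, the oracle risk of the best partition into rectangles, and a sum of squared signal differences truncated at scale $\sigma^2/\lambda$. Nothing is assumed about the signal.

It follows that, in this range of $\lambda$, there is no signal on which TV denoising improves on Dyadic CART by more than logarithmic factors. We also obtain a combinatorial formula, again up to logarithmic factors, for the number of Gaussian measurements that TV minimization needs to recover any given image. The upper bound uses a dual flow whose two directional divergences are controlled separately. The lower bound shows that level lines of the estimator are unlikely to follow a prescribed curve, and then uses their directions to build a decision tree for the signal.
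\end{abstract}

\section{Introduction}\label{sec:intro}
The statistical theory of TV denoising on a grid consists mainly of worst-case rates over large classes and of faster rates for special signals, such as those constant on a few rectangles. These results do not say how large the error is for a given image, or which images are easy for the method. We answer both questions.

Let $n\ge4$, $V=[n]^2$ and $N=n^2$. We observe
\[
 y_p=\theta_p+\varepsilon_p,\qquad p\in V,
\]
where $\theta\in\R^V$ is arbitrary and the $\varepsilon_p$ are independent $N(0,\sigma^2)$ variables. The estimator and its risk are
\begin{equation}\label{eq:estimator}
 \widehat\theta^\lambda=\arg\min_{x\in\R^V}\Bigl\{\tfrac12\norm{y-x}^2+\lambda\TV(x)\Bigr\},
 \qquad \cR_\lambda(\theta)=\E\norm{\widehat\theta^\lambda-\theta}^2 .
\end{equation}
Here $\norm\cdot$ is the Euclidean norm, and $\TV(x)$ is the sum of $|x_p-x_q|$ over the grid edges $\{p,q\}$. The mean squared error (MSE) is $\cR_\lambda(\theta)/N$.

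\subsection{Main results}
Let $\theta^\lambda$ be the solution of~\eqref{eq:estimator} for the noiseless data $y=\theta$. Let $k(f)$ be the least number of axis-aligned rectangles that partition $V$ and on each of which $f$ is constant. Let $\mathcal P_h$ be the set of unordered pairs of vertices at distance $h$ in a common row or column. Define the \emph{bias}, \emph{corner} and \emph{side} terms
\begin{align}
 \cB_\lambda(\theta)&=\norm{\theta-\theta^\lambda}^2,\label{eq:B}\\
 \cC_\sigma(\theta)&=\min_{f\in\R^V}\bigl\{\norm{\theta-f}^2+\sigma^2k(f)\bigr\},\label{eq:C}\\
 \cS_\nu(\theta)&=\max_{h\ge1}\sum_{\{p,q\}\in\mathcal P_h}\min\Bigl\{(\theta_p-\theta_q)^2,\frac{\nu^2}{h^2}\Bigr\}.\label{eq:S}
\end{align}
Put $L=\log(en)$. We write $a\asymp_{\log}b$ if $L^{-C}b\le a\le L^Cb$ for a universal constant $C$.

\begin{theorem}[Risk at every signal]\label{thm:main}
There is a universal constant $C_0$ such that, for all $n\ge4$, $\sigma>0$, $\theta\in\R^V$ and deterministic $\lambda\ge C_0\sigma L^{3/4}$,
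\[
 \cR_\lambda(\theta)\ \asymp_{\log}\ \cB_\lambda(\theta)+\cC_\sigma(\theta)+\cS_{\sigma^2/\lambda}(\theta).
\]
\end{theorem}

The bias term increases with $\lambda$, the side term decreases, and the corner term does not depend on $\lambda$. Table~\ref{tab:examples} evaluates them for three kinds of signal.

\begin{table}[H]
\centering
\caption{Orders of the three terms for $\sigma=1$ and $C_0L^{3/4}\le\lambda\le n/10$. The last two columns omit logarithmic factors. In the last row, $F$ is any $C^1$ function whose two partial derivatives are both nonzero at some point.}\label{tab:examples}
\smallskip
\begin{tabular}{@{}lccccc@{}}
\toprule
Signal $\theta_{ij}$ & Bias & Corner & Side & Best $\lambda$ & Best MSE\\
\midrule
$\one\{i>n/2\}$ & $\lambda^2$ & $1$ & $n/\lambda^2$ & $n^{1/4}$ & $N^{-3/4}$\\
$i/n$ & $\lambda^{3/2}n^{1/2}$ & $O(n^{2/3})$ & $n/\lambda$ & $n^{1/5}$ & $N^{-3/5}$\\
$F(i/n,j/n)$ & $O(\lambda n)$ & $n$ & $O(n/\lambda)$ & $1$ & $N^{-1/2}$\\
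\bottomrule
\end{tabular}
\end{table}

The theorem has two further consequences. First, Dyadic CART attains the corner term alone, so it is at least as accurate as TV denoising at every signal, up to logarithmic factors (Corollary~\ref{cor:cart}). Second, the number of Gaussian measurements from which TV minimization recovers a nonconstant image $\theta$ is, up to logarithmic factors,
\[
 k(\theta)+\sqrt{\beta(\theta)J(\theta)}.
\]
Here $J(\theta)$ counts the edges across which $\theta$ changes, and $\beta(\theta)$ sums the reciprocal lengths of the local extrema of its rows and columns (Corollary~\ref{cor:dimension}).

\subsection{Related work}
\paragraph{Two-dimensional TV denoising.}
The method originates with Rudin, Osher and Fatemi~\cite{ROF}. H\"utter and Rigollet~\cite{HR} prove oracle inequalities for~\eqref{eq:estimator}, and Sadhanala, Wang and Tibshirani~\cite{SWT} give minimax lower bounds over TV balls. Chatterjee and Goswami~\cite{CGTV} discovered the rate $N^{-3/4}$ for constrained TV on rectangular partitions. Zhang~\cite{Zhang} obtains the sharp rate $(k/N)^{3/4}$ for the penalized estimator on such partitions, and separates the elementwise error into bias, corner and side effects. That paper is our starting point, and we take the names of the three terms from it.

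\paragraph{Risk at an individual signal.}
Sourav Chatterjee~\cite{Ch14} expresses the error of convex least squares through the maximizer of a localized Gaussian width; see~\cite{vdGW} for penalized estimators. The formula is general, but the width must still be evaluated. Shang~\cite{Shang} gives explicit signal-wise rates for several convex bodies and for univariate isotonic regression. We know of no explicit two-sided result of this kind for TV on a grid.

\paragraph{Trees and compressed sensing.}
Dyadic CART is due to Donoho~\cite{Donoho}. Chatterjee and Goswami~\cite{CGCART} show that it matches the worst-case guarantees of TV denoising and improves on them for rectangular signals. The statistical dimension of a descent cone locates the phase transition for convex recovery~\cite{ALMT} and is tied to small-noise denoising~\cite{OH}. For TV, Cai and Xu~\cite{CX} give bounds in terms of gradient sparsity, and Genzel, M\"arz and Seidel~\cite{GMS} give signal-dependent upper bounds in one dimension.

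\subsection{Contributions and proof ideas}
Both directions of Theorem~\ref{thm:main} are new, to our knowledge. For the upper bound we multiply the dual flow of the noiseless problem by cutoff functions, in the spirit of the interpolation arguments used in one dimension~\cite{DHL}. On an elongated rectangle, the horizontal and vertical parts of the flow need different weights. This is possible because the flow can be chosen so that its two directional divergences have a nonnegative inner product, an instance of the classical acute-angle condition for monotone operators~\cite{Brezis}.

The lower bound is the harder part. Where the error is small, a level line of the estimator must stay near a deterministic curve. We compare it with curves near a translate of that curve. The local optimization gains have equal means and are concentrated, while the noise in the swept region fluctuates more, so a translate is likely to be better. This comparison of a bulk fluctuation with a boundary cost is inspired by Aizenman and Wehr~\cite{AW}; minimal curves in related random environments are studied in~\cite{DEHP,OPW}. It shows that level lines in accurate regions are nearly horizontal or nearly vertical. Since level lines do not cross, we can cut the grid along their directions, much as free cuts are used for binary space partitions~\cite{PY}. Every internal node of the resulting tree is then paid for by the error of the estimator.

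\subsection{Outline}
Section~\ref{sec:setup} records the optimality conditions and the noise estimate. Section~\ref{sec:results} states the upper and lower bounds, and Section~\ref{sec:consequences} gives their consequences. Section~\ref{sec:comparison} compares them with earlier bounds, and Section~\ref{sec:discussion} lists limitations. The proofs are in Appendices~\ref{app:tools}--\ref{app:corollaries}.

\section{Dual flows and the directional fluctuation parameter}\label{sec:setup}
Throughout, $c$ and $C$ are positive universal constants that may change between occurrences, and $\norm g_A=\norm{g\one_A}$.

\subsection{Dual flows}
The row index increases downward. Let $\nabla_1$ and $\nabla_2$ take differences along the edges within columns and within rows, respectively, and put $\nabla=(\nabla_1,\nabla_2)$. An array $u$ solves~\eqref{eq:estimator} exactly when there is a \emph{dual flow} $z=(z_1,z_2)$ on the edges with
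\begin{equation}\label{eq:kkt}
 y-u=\nabla^*z,\qquad \norm z_\infty\le\lambda,\qquad \ip z{\nabla u}=\lambda\TV(u).
\end{equation}
Thus $z=\lambda\operatorname{sign}(\nabla u)$ wherever $\nabla u\ne0$. In particular, $\norm{y-u}_\infty\le4\lambda$, and $u$ and $y$ have the same sum.

\subsection{Fluctuation control}
For an array $g$ on $V$, extended by zero to $\Z^2$, put
\[
 T_1(g)=\sum_{i,j\in\Z}|g_{i+1,j}-g_{ij}|,\qquad T_2(g)=\sum_{i,j\in\Z}|g_{i,j+1}-g_{ij}|.
\]
Zhang's directional fluctuation parameter is the norm
\[
 \cD(\xi)=\max_{\varnothing\ne S\subseteq V}\frac{|\ip\xi{\one_S}|}{\sqrt{T_1(\one_S)T_2(\one_S)}}.
\]
We use the following estimate, which Zhang derives from a theorem of Ding and Wirth~\cite{DW}.

\begin{theorem}[{\cite[Theorem~2.2 and Remark~2.3]{Zhang}}]\label{thm:zhang}
Let $\xi$ be a centered Gaussian array on $V$ whose covariance is at most the identity. For every $0<\alpha<1$,
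\[
 \PP\Bigl\{\cD(\xi)>CL^{3/4}+\sqrt{\tfrac12\log(1/\alpha)}\Bigr\}\le\alpha .
\]
\end{theorem}

The only other probabilistic inputs to Theorem~\ref{thm:main} are the Gaussian Poincar\'e and concentration inequalities~\cite{BLM}.

\section{Main risk bounds}\label{sec:results}
Abbreviate $\cR=\cR_\lambda(\theta)$, $\cB=\cB_\lambda(\theta)$, $\cC=\cC_\sigma(\theta)$ and $\cS=\cS_{\sigma^2/\lambda}(\theta)$. Both theorems below hold under the hypotheses of Theorem~\ref{thm:main}.

\subsection{Upper bound and the role of the bias}
\begin{theorem}[Comparison with the noiseless problem]\label{thm:upper}
We have
\[
 \cR\le3\cB+CL^7(\cC+\cS),\qquad \cB\le3\cR+CL^7(\cC+\cS).
\]
\end{theorem}
See Appendix~\ref{app:upper} for the proof. The rectangles in~\eqref{eq:C} may have any aspect ratios, and the signal need only be approximated by them.

\subsection{Lower bound}
\begin{theorem}[The corner and side terms are unavoidable]\label{thm:lower}
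We have $\cC+\cS\le L^C\cR$.
\end{theorem}
See Appendix~\ref{app:lower} for the proof. Substituting this bound into the second inequality of Theorem~\ref{thm:upper} gives $\cB\le L^C\cR$; constants can be absorbed because $L>2$. Together with the first inequality of Theorem~\ref{thm:upper}, this proves Theorem~\ref{thm:main}.

\section{Consequences}\label{sec:consequences}
The three corollaries in this section are proved in Appendix~\ref{app:corollaries}.

\subsection{TV denoising and decision trees}
\begin{corollary}[Comparison at every signal]\label{cor:cart}
Let $\widehat\theta^{\rm CART}$ be Dyadic CART with a penalty per rectangle equal to a sufficiently large universal multiple of $\sigma^2\log N$. For every $\theta\in\R^V$,
\[
 \E\norm{\widehat\theta^{\rm CART}-\theta}^2\le L^C\inf_{\lambda\ge C_0\sigma L^{3/4}}\cR_\lambda(\theta).
\]
\end{corollary}
The infimum allows $\lambda$ to depend on the unknown signal, while the tuning of the tree does not.

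\subsection{Exact recovery from Gaussian measurements}
Let $\delta(\theta)$ be the statistical dimension of the descent cone of $\TV$ at a nonconstant $\theta$. For a standard Gaussian array $g$,
\[
 \delta(\theta)=\E\min_{\lambda\ge0}\dist^2\bigl(g,\lambda\,\partial\TV(\theta)\bigr).
\]
By~\cite{ALMT}, minimizing $\TV$ subject to $m$ Gaussian linear measurements of $\theta$ passes from failure to success at $m\approx\delta(\theta)$.

A \emph{run} is a maximal interval of a row or column on which $\theta$ is constant. A run that is not a whole line has one or two neighboring entries in its line. Call it \emph{extremal} if these entries are all larger, or all smaller, than its value. Put
\[
 \beta(\theta)=\sum_{\text{extremal runs }P}\frac1{|P|},\qquad
 J(\theta)=\#\{\text{edges }\{p,q\}:\theta_p\ne\theta_q\}.
\]
\begin{corollary}[Statistical dimension at every image]\label{cor:dimension}
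For every nonconstant $\theta\in\R^V$,
\[
 \delta(\theta)\asymp_{\log}k(\theta)+\sqrt{\beta(\theta)J(\theta)}.
\]
\end{corollary}

\subsection{Rates for fixed images}
\begin{corollary}[Examples]\label{cor:examples}
Let $\sigma=1$. For the three signals of Table~\ref{tab:examples}, the infimum of the MSE over $\lambda\ge C_0L^{3/4}$ has order $N^{-3/4}$, $N^{-3/5}$ and $N^{-1/2}$, respectively, up to logarithmic factors and constants depending on $F$.
\end{corollary}

\section{Comparison with existing results}\label{sec:comparison}
\paragraph{Rectangular partitions.}
Suppose $\theta$ is constant on $k$ rectangles of bounded aspect ratio. Then $\cB\le C\lambda^2k$, $\cC\le\sigma^2k$ and $\cS\le C\sigma^4\sqrt{kN}/\lambda^2$. Optimizing $\lambda$ gives the MSE $\sigma^2(k/N)^{3/4}$ of Zhang~\cite[Corollary~4.6]{Zhang}, whose logarithmic factors are smaller. The matching lower bound in~\cite{Zhang} is for checkerboards with jumps tending to infinity. Theorem~\ref{thm:main} covers every arrangement of regions and every jump size.

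\paragraph{Oracle inequalities.}
The bounds of H\"utter and Rigollet~\cite{HR} use $\lambda$ of order $\sigma\log n$ and charge for the total variation or the number of jumps of an approximating signal. They give $N^{-1/2}$ for all three rows of Table~\ref{tab:examples}. Theorem~\ref{thm:main} shows that this is the true order for each signal in the last row, and that larger $\lambda$ improves it in the first two.

\paragraph{Small-noise lower bounds.}
Chatterjee and Goswami~\cite{CGTV} bound the Gaussian width of the descent cone from below for a straight step and for a diagonal step. Their bounds correspond to $\delta\ge c\sqrt n$ and $\delta\ge cn$, and they suggest that the latter extends to other nonrectangular shapes. Corollary~\ref{cor:dimension} gives the answer for every shape, up to logarithmic factors. For the straight step, $k=2$, $\beta\asymp1$ and $J=n$. For the diagonal step or a disc, $k\asymp J\asymp n$, and $\beta\le2J$ always holds.

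\section{Discussion}\label{sec:discussion}
Theorem~\ref{thm:main} reduces the study of polynomial rates for TV denoising on the grid to three deterministic quantities. It has three limitations. The exponent of $L$ in the lower bound is universal but very large, and we have not tried to reduce it. The parameter $\lambda$ is deterministic and at least $C_0\sigma L^{3/4}$, the range of the upper bounds in~\cite{Zhang}; we make no claim about the risk for smaller or data-dependent values. Finally, the lower bound uses planarity and the grid form of the penalty. Finding the corresponding formulas in higher dimensions and for isotropic TV would require further ideas.

\appendix

\section{Shared tools}\label{app:tools}
By scaling, we assume $\sigma=1$ in all proofs. Write $u=\widehat\theta^\lambda$ and $e=u-\theta$, and let $z$ be the dual flow of least Euclidean norm, so that $\nabla^*z=\varepsilon-e$. By Theorem~\ref{thm:zhang}, we can fix $D=CL^{3/4}$ such that
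\begin{equation}\label{eq:D}
 \PP\{\cD(\varepsilon\one_A)>D-1\}\le n^{-8}\qquad\text{for each fixed }A\subseteq V.
\end{equation}
Increasing $C_0$ makes $D/\lambda$ smaller than any given constant.

A \emph{dyadic interval} is a real interval $I=((a-1)n2^{-d},an2^{-d}]\subseteq(0,n]$, with integers $a$ and $0\le d\le\lceil\log_2n\rceil$. It is \emph{terminal} if $d$ is maximal, and then it contains at most one integer. We discard intervals containing no integer. For the others, the number of integers is within a factor two of the length $|I|$. A \emph{dyadic rectangle} is a product $Q=I\times J$ of dyadic intervals, with $I$ indexing rows. Its aspect ratio is $\asp(|I|,|J|)$, where $\asp(r,s)=\max\{r/s,s/r\}$. There are at most $CL^2$ shapes $(|I|,|J|)$. We write $aI$ and $aQ$ for concentric dilates, and identify a rectangle with the vertices of $V$ in it.

\subsection{Auxiliary lemmas}
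\begin{lemma}[Testing against arrays]\label{lem:layer}
For all $\xi,g\in\R^V$, we have $\cD(\xi)\le\norm\xi/2$ and $|\ip\xi g|\le\cD(\xi)\sqrt{T_1(g)T_2(g)}$.
\end{lemma}

\begin{lemma}[Separate control of the two divergences]\label{lem:flow}
The noiseless solution $\theta^\lambda$ has a dual flow $z^0$ with $\norm{\nabla_1^*z_1^0}^2+\norm{\nabla_2^*z_2^0}^2\le\cB$.
\end{lemma}

\subsection{Proofs of the auxiliary lemmas}
\begin{proof}[Proof of Lemma~\ref{lem:layer}]
A set $S$ meeting $r$ rows and $s$ columns satisfies $4|S|\le4rs\le T_1(\one_S)T_2(\one_S)$, which gives the first bound. For the second, integrate the definition of $\cD$ over the sets $\{g>t\}$ and $\{g<-t\}$, $t>0$. Then apply Cauchy--Schwarz and the coarea formula for $T_1$ and $T_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Replace $|x|$ in the noiseless problem by $\psi(x)=\sqrt{x^2+\eta^2}$. If $v$ is the minimizer and $\zeta_k=\lambda\psi'(\nabla_kv)$, then $\theta-v=\nabla_1^*\zeta_1+\nabla_2^*\zeta_2$. The two difference operators act on different coordinates, so
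\[
 \ip{\nabla_1^*\zeta_1}{\nabla_2^*\zeta_2}=\ip{\nabla_2\zeta_1}{\nabla_1\zeta_2}.
\]
The right side is a sum over $2\times2$ blocks. Since $\psi'$ is increasing, both factors on each block have the sign of the mixed difference $\nabla_1\nabla_2v$. The sum is therefore nonnegative, and $\norm{\nabla_1^*\zeta_1}^2+\norm{\nabla_2^*\zeta_2}^2\le\norm{\theta-v}^2$. As $\eta\downarrow0$, any subsequential limit of the bounded pair $(v,\zeta)$ satisfies~\eqref{eq:kkt} with $y=\theta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
\subsection{Auxiliary lemmas}
For a dyadic interval, put $I^*=I$ if it is terminal and $I^*=3I$ otherwise. For $Q=I\times J$, put $Q^*=I^*\times J^*$.

\begin{lemma}[Truncated differences on a line]\label{lem:line}
For $m\le n$, $x\in\R^m$ and $\nu>0$,
\[
 \min\Bigl\{\min_{a\in\R}\sum_i(x_i-a)^2,\frac{\nu^2}m\Bigr\}
 \le CL^2\sum_{i<i'}\frac1{i'-i}\min\Bigl\{(x_i-x_{i'})^2,\frac{\nu^2}{(i'-i)^2}\Bigr\}.
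\]
\end{lemma}

\begin{lemma}[Covering by nearly constant rectangles]\label{lem:cover}
Let $f\in\R^V$, and let $\rho\ge1$ be a power of two. There are a cover $\mathcal Q$ of $V$ by dyadic rectangles of aspect ratio at most $\rho$, and numbers $c_Q$, such that each vertex lies in at most $C$ of the sets $Q^*$ and
\begin{equation}\label{eq:cover}
 M:=\sum_{Q\in\mathcal Q}\bigl(1+\norm{f-c_Q}_{Q^*}^2\bigr)\le CL^2k(f)+CL^4\cS_{1/\sqrt\rho}(f).
\end{equation}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:upper}}
\begin{proof}
\emph{Step 1: the basic inequality.}
Take $z^0$ from Lemma~\ref{lem:flow}. Define $b_p\ge0$ by $b_p^2=(\nabla_1^*z_1^0)_p^2+(\nabla_2^*z_2^0)_p^2$, so that $\norm b^2\le\cB$. For $A\subseteq V$, let $\Psi(A)$ be the sum of the nonnegative numbers $\lambda|\nabla u|-z^0\nabla u$ over the edges within $A$. The difference $h=u-\theta^\lambda$ satisfies $\varepsilon-h=\nabla^*(z-z^0)$. Pairing with $h$ and using~\eqref{eq:kkt} for both solutions gives
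\begin{equation}\label{eq:basic}
 \norm h^2+\Psi(V)\le\ip\varepsilon h.
\end{equation}

\emph{Step 2: choice of the cover.}
Let $\eta$ be a small universal constant, and let $\rho$ be the largest power of two with $D\sqrt\rho\le\eta\lambda$. For large $C_0$ we have $\rho\ge1$. Apply Lemma~\ref{lem:cover} to a minimizer $f$ in~\eqref{eq:C}. Directly from~\eqref{eq:S}, $\cS_\nu(f)\le2\cS_\nu(\theta)+16\norm{\theta-f}^2$ and $\cS_{a\nu}\le a^2\cS_\nu$ for $a\ge1$. Hence
\begin{equation}\label{eq:M}
 M':=M+\norm{\theta-f}^2\le CL^4D^2(\cC+\cS).
\end{equation}
Partition $V$ into sets $A_Q\subseteq Q$. Put $\bar f=\sum_Qc_Q\one_{A_Q}$, $g_Q=u-c_Q$ and $G^2=\sum_Q\norm{g_Q}_{Q^*}^2$. Bounded overlap gives $\E G^2\le C(\cR+M')$. Since $\bar f$ and $\theta^\lambda$ are deterministic,
\begin{equation}\label{eq:split}
 \E\ip\varepsilon h=\E\ip\varepsilon{u-\bar f}=\E\sum_Q\ip{\varepsilon\one_{A_Q}}{g_Q\one_Q}.
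\end{equation}

\emph{Step 3: variation in one direction.}
Let $Q=I\times J$ have $r$ rows and $s$ columns, and write $g=g_Q$. In each column of $Q$, the two end values of $|g|$ sum to at most twice the average of $|g|$ plus the variation of $g$. Therefore
\[
 T_1(g\one_Q)\le2\sqrt{s/r}\,\norm g_Q+2\sum_{\text{edges in }Q}|\nabla_1u|.
\]
The last sum is empty if $I$ is terminal. Otherwise, give each vertical edge in the columns $J$ the weight $\chi=(1-d/|I|)_+$, where $d$ is the larger distance of its two rows from $I$. Give all other edges weight zero. Then $\chi=1$ within $Q$, and $\chi$ vanishes on edges not within $Q^*$. Also $|\nabla_1^*(\chi z_1^0)|\le(b+\lambda/|I|)\one_{Q^*}$. Thus
\[
 \lambda\sum\chi|\nabla_1u|\le\Psi(Q^*)+\ip{\nabla_1^*(\chi z_1^0)}g
 \le\Psi(Q^*)+\bigl(\norm b_{Q^*}+C\lambda\sqrt{s/r}\bigr)\norm g_{Q^*},
\]
and so
\[
 T_1(g\one_Q)\le C\sqrt{s/r}\,\norm g_{Q^*}+\frac2\lambda\bigl(\Psi(Q^*)+\norm b_{Q^*}\norm g_{Q^*}\bigr).
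\]
The same bound holds for $T_2$ with $r$ and $s$ exchanged. Since $2\sqrt{T_1T_2}\le\sqrt{r/s}\,T_1+\sqrt{s/r}\,T_2$ and $\asp(r,s)\le4\rho$,
\begin{equation}\label{eq:local}
 D\sqrt{T_1(g\one_Q)T_2(g\one_Q)}\le CD\norm g_{Q^*}+C\eta\bigl(\Psi(Q^*)+\norm b_{Q^*}\norm g_{Q^*}\bigr).
\end{equation}

\emph{Step 4: summation.}
At most $N$ of the sets $A_Q$ are nonempty. By~\eqref{eq:D}, outside an event $\mathcal E$ of probability at most $n^{-6}$, we have $\cD(\varepsilon\one_{A_Q})\le D$ for all $Q$. There, Lemma~\ref{lem:layer}, \eqref{eq:local} and bounded overlap give
\[
 \ip\varepsilon{u-\bar f}\le CD\sqrt M\,G+C\eta\bigl(\Psi(V)+\sqrt\cB\,G\bigr).
\]
On $\mathcal E$, use $\ip\varepsilon{u-\bar f}\le\norm\varepsilon G$ and $\E[\norm\varepsilon^2\one_{\mathcal E}]\le1$. For small $\eta$, the term in $\Psi(V)$ is absorbed by the left side of~\eqref{eq:basic}. From~\eqref{eq:split} we obtain
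\[
 \E\norm h^2\le C\bigl(D\sqrt M+\eta\sqrt\cB\bigr)\sqrt{\cR+M'}\le\tfrac1{16}(\cR+\cB)+CD^2M'.
\]
Insert this into $\cR\le2\cB+2\E\norm h^2$ and into $\cB\le2\cR+2\E\norm h^2$. Both claims follow from~\eqref{eq:M} and $D^4\le CL^3$.
\end{proof}

\subsection{Proofs of the auxiliary lemmas}
\begin{proof}[Proof of Lemma~\ref{lem:line}]
Halve $[m]$ repeatedly, as evenly as possible, down to singletons. Let $x_A$ be a median of $x$ on the block $A$, and let $T_A$ be the sum on the right of the lemma restricted to pairs in $A$. If $A'$ is a half of $A$, at least $c|A|^2$ pairs in $A$ differ by $|x_A-x_{A'}|$ or more. Hence
\[
 \min\{|A|(x_A-x_{A'})^2,\nu^2/m\}\le CT_A.
\]
Each pair lies in at most $CL$ blocks. Telescoping and Cauchy--Schwarz give $\sum_i(x_i-x_{[m]})^2\le CL\sum_{A,A'}|A|(x_A-x_{A'})^2$. The claim follows because $a\mapsto\min\{a,\nu^2/m\}$ is subadditive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
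Let $\Pi$ be a partition into $k(f)$ rectangles on which $f$ is constant. A \emph{corner} means a corner vertex of a member of $\Pi$. If a rectangle $U$ contains no corner, each member meeting $U$ spans its full width or its full height. By disjointness, either all span the width or all span the height. So, on $U$, the array $f$ depends only on the row or only on the column. It depends only on the row if some member spans the width.

\emph{Whitney rectangles.}
Let $[a,b]$ be the row range of a member of $\Pi$. For each integer in $[a,b]$, take the largest dyadic interval $I$ containing it that is terminal or satisfies $5I\subseteq(a-1,b+1)$. By maximality, $11I$ contains $a$ or $b$. There are thus at most $CL$ such intervals. The integers of $I^*$ lie in $[a,b]$, at distance comparable to $|I|$ from $\{a-1,b+1\}$, so the sets $I^*$ have bounded overlap.

Do the same for columns and take products. We obtain at most $CL^2k(f)$ rectangles $Q$ covering $V$. The sets $Q^*$ have bounded overlap, each $Q^*$ lies in one member of $\Pi$, and each $11Q$ contains a corner. Keep those with aspect ratio at most $\rho$. We now cover those with $|J|>\rho|I|$; the tall ones are treated symmetrically.

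\emph{Marked tiles.}
A \emph{tile} is a dyadic rectangle whose width is $\rho$ times its height. Tiles form a forest, in which children are obtained by halving both sides. Let $O(E)$ be the squared distance, on $11E$, from $f$ to the arrays that depend only on the column. Mark a tile $E$ if $11E$ contains a corner or $O(E)>1$. If $E$ is unmarked and $11E'\subseteq11E$, then $E'$ is unmarked.

At most $CLk(f)$ tiles are marked because of a corner. For any other marked tile, $f$ depends only on the row in $11E$. This rectangle has some number $m$ of rows and at least $c\rho m$ columns. Sum Lemma~\ref{lem:line}, with $\nu^2=1/\rho$, over these identical columns. This gives
\[
 1\le CL^2\sum_{h\ge1}\frac1h\sum_{\{p,q\}\in\mathcal P_h,\ p,q\in11E}\min\{(f_p-f_q)^2,\nu^2/h^2\}.
\]
Each vertex lies in at most $CL$ sets $11E$. The number of marked tiles is therefore at most $CLk(f)+CL^4\cS_\nu(f)$.

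\emph{Selection.}
Let $p$ lie in a Whitney rectangle $Q=I\times J$ with $|J|>\rho|I|$. The tile containing $p$ with column interval $J$ contains $Q$, so it is marked. Select the largest tile $E\ni p$ that is unmarked or has terminal height. Its column interval is strictly contained in $J$, and its parent is marked. Thus there are at most four selected tiles per marked tile.

The member of $\Pi$ containing $p$ spans the width of $E^*$. If $E$ has terminal height, $f$ is therefore constant on $E^*$. Otherwise $E$ is unmarked, so $f$ depends only on the row in $E^*$, and $\norm{f-c_E}_{E^*}^2\le O(E)\le1$ for a suitable $c_E$. This proves~\eqref{eq:cover}.

Finally, suppose $E,E'$ are selected, $3E$ meets $3E'$, and $E'$ is at least eight times smaller than $E$ in each direction. Then $E$ is unmarked, and the parent $E''$ of $E'$ satisfies $11E''\subseteq11E$. This is impossible, since $E''$ is marked. The sets $E^*$ containing a given vertex thus have comparable sizes, which gives bounded overlap.
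\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
\subsection{Auxiliary definitions and lemmas}
\subsubsection{Paths, flux and level lines}
Regard each vertex as a unit square, or pixel, centered at that vertex, and let $\Omega$ be the union of the pixels. Rectangles of vertices are now closed subsets of $\Omega$. Let $W(p;r,s)$ be the rectangle of pixels of $\Omega$ within $r$ rows and $s$ columns of $p$.

A \emph{path} is a directed walk along the sides of pixels, and $|\gamma|$ is its number of steps. Each step not on $\partial\Omega$ crosses one grid edge. Its \emph{flux} is the value of $z$ on that edge, signed so that it equals $\lambda$ when $u$ is larger on the left of the step. Steps on $\partial\Omega$ have flux zero. Let $z(\gamma)$ be the total flux. The \emph{deficit} is $\dfc(\gamma)=\lambda|\gamma|-z(\gamma)$, a sum of nonnegative contributions from the steps. The \emph{excess} $\exc(\gamma)$ is $|\gamma|$ minus the $\ell^1$ distance between the endpoints. If $\Gamma$ is closed, with winding number function $\mathrm w_\Gamma$, then~\eqref{eq:kkt} gives
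\begin{equation}\label{eq:stokes}
 z(\Gamma)=\ip{\varepsilon-e}{\mathrm w_\Gamma}.
\end{equation}

A \emph{$t$-step} is a step with a pixel of $\{u>t\}$ on its left and a pixel of $\{u\le t\}$ on its right. Join the $t$-steps into \emph{level lines}, turning left wherever there is a choice. Each level line is closed or has both ends on $\partial\Omega$. A \emph{$t$-arc}, or simply an \emph{arc}, is a nonempty subpath of a level line. Arcs have zero deficit. An arc \emph{crosses a rectangle horizontally} if it lies in the rectangle, joins its two vertical sides, and does not touch its horizontal sides. Vertical crossings are defined in the same way.

A rectangle $W$ is \emph{calm} if $\cD(\varepsilon)\le D-1$ and $\norm e_W\le1$. For a large universal constant $C_1$, put
\[
 \kappa(r,s)=C_1\Bigl(\frac{D\sqrt{rs}}\lambda+\frac{D^2(r+s)}{\lambda^2}\Bigr).
\]

\begin{lemma}[Geometry of arcs]\label{lem:geometry}
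Let $W$ be calm.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Let $\gamma\subseteq W$ be an arc whose endpoints differ by $r$ rows and $s$ columns. If $\Gamma$ is a shortest path with the same initial and terminal points, then $\lambda\exc(\gamma)+\dfc(\Gamma)\le\lambda\kappa(r,s)$. In particular, $W$ contains no closed level line.
\item If this arc has an endpoint on the top or bottom of $\Omega$, it has at most $\kappa(r,s)$ horizontal steps. If $W$ does not meet two opposite sides of $\Omega$, no arc in $W$ has both endpoints on $\partial\Omega$.
\item Let $B\subseteq W$ be a rectangle with $r$ rows and $s$ columns, and let $\ell$ be the length of $\partial B\setminus\partial\Omega$. Suppose $B$ contains at least $s$ horizontal $t$-steps, and either $r\le8s$ or $B$ contains at least $r$ vertical $t$-steps. Then $B$ contains at most $\ell/2+\kappa(r,s)$ $t$-steps.
\end{enumerate}
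Moreover, no rectangle, calm or not, is crossed both horizontally and vertically by arcs, at the same or different levels.
\end{lemma}

\subsubsection{Arcs are unlikely to follow a prescribed curve}
Let $J$ be an interval of $w$ columns. Let $\gamma$ be a path that stays in the strip of these columns and joins its two sides. For $p\in\Z\times J$, let $\varphi_\gamma(p)$ count the horizontal steps of $\gamma$ above $p$ in its column, with sign $+1$ for steps in the overall direction of $\gamma$ and $-1$ for the others. Call $\gamma$ a \emph{passage over $J$} if:
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item it repeats no step and has at most $2w$ horizontal steps;
\item its first and last steps are horizontal and are its only horizontal steps in the end columns of $J$;
\item $\varphi_\gamma$ takes only the values $0$ and $1$.
\end{itemize}
For an arc, the last condition follows from the second by the Jordan curve theorem, since arcs do not cross themselves.

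\begin{lemma}[Comparison with translates]\label{lem:shift}
Fix $J$, a rectangle $W$, a function $\varphi_0:\Z\times J\to\{0,1\}$ and integers $1\le a\le v$. Consider the event that $\norm e_W\le1$ and some arc $\gamma$, from $x$ to $x'$, is a passage over $J$ with the following properties for a vertical unit vector $\bn$.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item $\varphi_\gamma$ and $\varphi_0$ differ on at most $aw$ pixels, and on at most $a$ pixels of each end column.
\item $\gamma$ and $\gamma+2v\bn$ lie in $W$.
\item Either the segments $[x',x'+m\bn]$ or the segments $[x+m\bn,x]$ have deficit at most $\sqrt{mw}$ for all integers $m\in[a,2v]$.
\end{enumerate}
This event has probability at most $C(a/v)^c$.
\end{lemma}

Put
\[
 K=\lceil L^A\rceil,\qquad \Lambda=\lambda^2/K^{10},\qquad X_t=\{u>t\}\mathbin\triangle\{\theta>t\}.
\]
The universal constant $A$ is chosen last. Since $L>2$, each fixed positive power of $K$ then exceeds the constants and the powers of $L$ and $D$ that occur below. In particular,
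\begin{equation}\label{eq:kappa}
 \asp(r,s)\le6\Lambda\quad\Longrightarrow\quad\kappa(3r,3s)\le K^{-4}\min\{r,s\}.
\end{equation}
The next two lemmas exclude two kinds of arc when the misclassified set $X_t$ is small.

\begin{lemma}[Arcs that advance in both directions]\label{lem:diagonal}
Fix $t$, a pixel $p$, and integers $r\ge K^3$ and $w\ge1$ with $\asp(r,w)\le6\Lambda$. Put $W=W(p;r,w)$. The probability that all of the following hold is at most $10^{-3}/L$:
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item $W$ is calm and $|X_t\cap W|\le K^{-5}rw$;
\item some $t$-arc in $W$ has horizontal extent between $w/2$ and $w$, one endpoint at vertical distance at most $K^{-3}r$ from $p$, and the other at vertical distance at least $r$ from $p$.
\end{itemize}
\end{lemma}

\begin{lemma}[Long arcs]\label{lem:long}
There is a universal $C_2$ with the following property. Fix $t$ and a rectangle $U$ with $s$ columns and at most $r$ rows, where
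\[
 s\ge K^3\lambda^2,\qquad C_2D^2s/\lambda^2\le r\le4s.
\]
Let $W$ be $U$ enlarged, within $\Omega$, by $r$ rows above and below. The probability that $W$ is calm, $|X_t\cap W|\le K^{-2}s^2/\lambda^2$, and some $t$-arc in $U$ joins the vertical sides of $U$ is at most $10^{-3}$.
\end{lemma}

\subsubsection{Separated pairs}
Put $\mu(W)=\E\norm e_W^2$. Call $W$ \emph{good} if $\mu(W)\le1/100$ and $W$ does not meet two opposite sides of $\Omega$. Unlike calmness, this is a deterministic property. Define tolerances $\omega_p>0$ by
\[
 \omega_p^2=K^{40}\max_{r,s\ge1}\frac{\mu(W(p;r,s))}{rs}.
\]
The maximum is at most four times the sum over powers of two $1\le r,s\le2n$. Hence
\begin{equation}\label{eq:omega}
 \sum_p\omega_p^2\le CK^{40}L^2\cR.
\end{equation}
Two pixels $p,q$ in a common row or column are \emph{separated} if $|\theta_p-\theta_q|>\omega_p+\omega_q$.

\begin{lemma}[A separated pair forces a crossing]\label{lem:pair}
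Let $p,q$ be separated pixels in a common column, at distance $h$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item There is a deterministic pixel $p'$ on the segment from $p$ to $q$ with the following property. Suppose $\Lambda\ge K$, and let $r,s\ge K^{14}$ be integers with
\[
 r\ge h,\qquad r\notin(\Lambda,K^{14}\Lambda),\qquad\asp(r,s)\le\Lambda.
\]
If $W(p;20r,20s)$ is good, then some arc crosses $W(p';r,s)$ horizontally with probability at least $0.9$.
\item For any value of $\Lambda$, the rectangle $W(p;K^{29}h,K^{29}\lambda^2h)$ is not good.
\end{enumerate}
\end{lemma}
Each lemma also holds with rows and columns exchanged.

\subsection{Proof of Theorem~\ref{thm:lower}}
\begin{proof}
Since $e$ and $\varepsilon$ have the same sum, $\cR\ge1$.

\emph{Step 1: the case $\cR\le\lambda^2/100$.}
Choose a realization with $\norm e^2\le2\cR$ and $\cD(\varepsilon)\le D$. Then $\cD(\varepsilon-e)\le\lambda/5$ by Lemma~\ref{lem:layer}. Suppose $u$ is not constant. Let $S$ be a nontrivial superlevel set or its complement, with $|S|\le N/2$, and let $P>0$ count the grid edges leaving $S$. If $S$ contains a full row or column, then $P\ge n/2$. Otherwise $S$ meets at most $P$ rows and columns in total. In both cases $T_1(\one_S)+T_2(\one_S)\le9P$. By~\eqref{eq:kkt},
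\[
 \lambda P=|\ip{\varepsilon-e}{\one_S}|\le\frac\lambda5\cdot\frac{9P}2,
\]
a contradiction. So $\theta$ is within squared distance $2\cR$ of a constant, and $\cC+\cS\le C\cR$. From now on, assume $\lambda^2\le100\cR$.

\emph{Step 2: the side term.}
Fix $h$ and consider the pairs in $\mathcal P_h$ that lie in a column. Those that are not separated contribute at most $4\sum_p\omega_p^2$ to~\eqref{eq:S}. Each separated pair contributes at most $(\lambda h)^{-2}$. If $K^{29}\lambda^2h\ge n/4$, these contributions total at most $16K^{58}\lambda^2$. Otherwise the rectangle in Lemma~\ref{lem:pair}(b) does not meet two opposite sides of $\Omega$, so its $\mu$-mass exceeds $1/100$. This can happen for at most $CK^{58}\lambda^2h^2\cR$ pixels $p$. Rows are treated in the same way. By~\eqref{eq:omega}, $\cS\le K^{59}\cR$.

\emph{Step 3: construction of a tree.}
Let $\rho$ be the largest power of two not exceeding $\max\{2,\Lambda/K^{31}\}$. Then $\rho\le\lambda^2\le2K^{41}\rho$. For $\ell>1/2$, let $\tau(\ell)$ be the least integer that is at least $\max\{\ell,K^{14}\}$ and lies outside $(\Lambda,K^{14}\Lambda)$. The function $\tau$ is nondecreasing, and $\ell\le\tau(\ell)\le K^{29}\ell$. For a dyadic $Q=I\times J$, let $\widehat Q$ be $Q$ enlarged, within $\Omega$, by $\tau(|I|)$ rows and $\tau(|J|)$ columns on each side.

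Start from the whole grid. A dyadic rectangle is a leaf if it contains no separated pair. Otherwise we halve $I$ or $J$. A halving is \emph{allowed} if the interval is not terminal and the children have aspect ratio at most $\rho$. Halving a longest side is always allowed. If only one halving is allowed, use it. If both are allowed, use the rule
\begin{equation}\label{eq:rule}
 \text{halve $I$ if }\PP\{\text{some arc crosses $\widehat Q$ horizontally}\}>\tfrac12,\qquad\text{and halve $J$ otherwise.}
\end{equation}
This defines a deterministic finite tree.

\emph{Step 4: if $Q$ is an internal node, then $K^{71}Q$ is not good.}
Suppose $K^{71}Q$ is good. First let $Q=I\times J$ contain a separated pair $p,q$ in a column, at distance $h\le|I|$.

If $|J|\ge\rho|I|/4$, then $\lambda^2h\le8K^{41}|J|$. The rectangle of Lemma~\ref{lem:pair}(b) then lies in $K^{71}Q$, a contradiction.

Otherwise $\rho>2$, so $\rho\le\Lambda/K^{31}$. Goodness implies $J\ne(0,n]$. Let $Q'=I'\times J'$ be the ancestor at which $J$ was created. Thus $I'\supseteq I$, $|J'|=2|J|$, and $J'$ was halved. Halving $I'$ was also allowed, because $I'$ contains two integers and $4|J|<\rho|I'|$. So the choice at $Q'$ was made by~\eqref{eq:rule}.

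Apply Lemma~\ref{lem:pair}(a) with $r=\tau(|I|)$ and $s=2\tau(|J'|)$. Its hypotheses hold, since $\asp(r,s)\le4K^{29}\rho\le\Lambda$ and $W(p;20r,20s)\subseteq K^{71}Q$. The rows of $W(p';r,s)$ are among those of $\widehat{Q'}$, and its columns include those of $\widehat{Q'}$. Hence $\widehat{Q'}$ is crossed horizontally with probability at least $0.9$. This contradicts~\eqref{eq:rule}.

Now let the separated pair lie in a row. The transposed argument either contradicts Lemma~\ref{lem:pair}(b) or finds an ancestor $Q'$ at which~\eqref{eq:rule} halved the row interval, while $\widehat{Q'}$ is crossed vertically with probability at least $0.9$. By the rule, it is crossed horizontally with probability above $1/2$. Lemma~\ref{lem:geometry} says that these events are disjoint, again a contradiction.

\emph{Step 5: the corner term.}
For each shape, a pixel lies in at most $CK^{142}$ dilates $K^{71}Q$. Thus at most $CL^2K^{142}\cR$ dyadic rectangles have $\mu(K^{71}Q)>1/100$. If a node $Q$ is such that $K^{71}Q$ meets two opposite sides of $\Omega$, then $|I||J|\ge cN/(K^{142}\rho)$. There are at most $CL^2K^{142}\rho$ such nodes, and $\rho\le100\cR$. By Step~4, the tree has at most $K^{143}\cR$ leaves.

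Let $f$ equal the average of $\theta$ on each leaf. If $p,q$ lie in one leaf and $o$ is the pixel in the row of $p$ and the column of $q$, then $|\theta_p-\theta_q|\le\omega_p+2\omega_o+\omega_q$. Squaring and averaging over $q$ gives $\norm{\theta-f}^2\le C\sum_p\omega_p^2$. With~\eqref{eq:omega}, this proves $\cC\le K^{144}\cR$.
\end{proof}

\subsection{Proofs of the auxiliary lemmas}
\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
Calmness and Lemma~\ref{lem:layer} give
\begin{equation}\label{eq:calm}
 |\ip{\varepsilon-e}g|\le D\sqrt{T_1(g)T_2(g)}\qquad\text{for $g$ supported in }W.
\end{equation}
For $r,s,x\ge0$, we have $\sqrt{(r+x)(s+x)}\le\sqrt{rs}+\sqrt{x(r+s)}+x$. By AM--GM, if $C_1$ is large and $D/\lambda$ is small, then
\begin{equation}\label{eq:absorb}
 10D\sqrt{(r+x)(s+x)}\le\tfrac12\lambda x+\tfrac12\lambda\kappa(r,s).
\end{equation}

(a) Put $x=\exc(\gamma)$. Following $\gamma$ and then $\Gamma$ backward gives a closed path in $W$ with flux $\lambda x+\dfc(\Gamma)$. It has at most $2s+x$ horizontal and $2r+x$ vertical steps, and these numbers bound $T_1$ and $T_2$ of its winding function. Now use~\eqref{eq:stokes}, \eqref{eq:calm} and~\eqref{eq:absorb}.

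(b) For the first claim, let the horizontal part of $\Gamma$ run along $\partial\Omega$. Then $\dfc(\Gamma)\ge\lambda s$, so $s+\exc(\gamma)\le\kappa(r,s)$. For the second, all of $\Gamma$ can be taken along $\partial\Omega$. This gives $|\gamma|\le\kappa(r,s)\le(r+s)/2$, which is impossible.

(c) Let $P$ be the number of $t$-steps in $B$, and put $x=P-\ell/2$; we may assume $x>0$. Let $g$ equal $1$ on $B\cap\{u>t\}$, $-1$ on the rest of $B$, and $0$ outside $B$. In $\ip z{\nabla g}$, an interior $t$-step contributes $2\lambda$, and a $t$-step on $\partial B$ contributes $\lambda$. Every other side in $\partial B\setminus\partial\Omega$ contributes at least $-\lambda$. So $\ip{\varepsilon-e}g\ge2\lambda x$. Since $P\le r+s+x$, the hypotheses allow at most $r+x$ vertical and $9s+x$ horizontal $t$-steps. Hence $T_1(g)\le20(s+x)$ and $T_2(g)\le4(r+x)$. Then~\eqref{eq:calm} and~\eqref{eq:absorb} give $x\le\kappa(r,s)$.

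For the last assertion, take a strictly increasing function $\eta:\R\to(0,1/4)$, and move each level line at level $t$ to its left by $\eta(t)$. The moved lines form the set of points of $\Omega$ at $\ell^\infty$ distance exactly $\eta(t)$ from the pixels $\{u\le t\}$. They are therefore simple and pairwise disjoint, over all levels. A horizontal and a vertical crossing of one rectangle cannot overlap along a level line, since one would then contain an endpoint of the other. So they would give disjoint curves crossing a slightly smaller rectangle in the two directions, which is impossible in the plane.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
We may assume $v\ge16a$. At the cost of a factor eight, fix $\bn$, the overall direction of $\gamma$, and the alternative in (P3). Let $\mathcal T$ be the finite deterministic family of all passages with this direction that satisfy (P1) and (P2). We may assume it is nonempty. Let $\Delta(\gamma)$ be the displacement of $\gamma$ along $\bn$. Define
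\[
 E(\gamma)=\lambda\bigl(|\gamma|\mp\Delta(\gamma)\bigr),
\]
with the minus sign for the first alternative in (P3) and the plus sign for the second. Write $\varphi^{(k)}$ for the translate of $\varphi$ by $k\bn$.

\emph{Step 1: a deterministic comparison.}
Suppose the event occurs with the arc $\gamma$. Let $\gamma'\in\mathcal T$ and $4a\le k\le v$. By (P1), corresponding endpoints of $\gamma$ and $\gamma'$ are within $2a$ of each other. So $\gamma'+k\bn$ runs from $x+m\bn$ to $x'+m'\bn$, where $m,m'\in[a,2k]$ and $m'-m=\Delta(\gamma')-\Delta(\gamma)$. Form a closed path in $W$ from $[x,x+m\bn]$, then $\gamma'+k\bn$, then $[x'+m'\bn,x']$, and then $\gamma$ backward.

The arc $\gamma$ has flux $\lambda|\gamma|$. Use (P3) for one of the two vertical segments, and bound the flux of every remaining step by $\lambda$. The closed path then has flux at most $E(\gamma')-E(\gamma)+\sqrt{2kw}$. Its winding function is $\varsigma(\varphi_{\gamma'}^{(k)}-\varphi_\gamma)$, where the sign $\varsigma$ depends only on the fixed direction. This function has values in $\{0,\pm1\}$ and squared norm at most $2kw+2aw\le3kw$. From~\eqref{eq:stokes} and $\norm e_W\le1$,
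\begin{equation}\label{eq:compare}
 \varsigma\ip\varepsilon{\varphi_{\gamma'}^{(k)}-\varphi_\gamma}\le E(\gamma')-E(\gamma)+4\sqrt{kw}.
\end{equation}

\emph{Step 2: cancellation of the local gains.}
Fix one member of $\mathcal T$, and let $\varphi_*$ be its function. Put $\psi_k=\varphi_*^{(k)}-\varphi_*$ and
\[
 G_k=\max_{\gamma'\in\mathcal T}\bigl\{\varsigma\ip\varepsilon{(\varphi_{\gamma'}-\varphi_*)^{(k)}}-E(\gamma')\bigr\},
 \qquad Y_k=\frac{\varsigma\ip\varepsilon{\psi_k}}{\sqrt{kw}}.
\]
Maximizing~\eqref{eq:compare} over $\gamma'$ gives $Y_k\le4+(G_0-G_k)/\sqrt{kw}$.

For $0\le k\le v$, the functions in the definition of $G_k$ are supported in $W$, by (P2). Hence these $G_k$ all have the same distribution. Each has variance at most $2aw$, by (P1) and the Gaussian Poincar\'e inequality. Chebyshev's inequality gives
\[
 \PP\{G_0-G_k>\sqrt{kw}\}\le8a/k.
\]
Let $\mathcal K$ be the set of powers of two in $[\sqrt{av},v]$. Outside an event of probability at most $16\sqrt{a/v}$, the event of the lemma therefore implies $Y_k\le5$ for all $k\in\mathcal K$.

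\emph{Step 3: some translate gains more.}
The function $\psi_k$ has values in $\{0,\pm1\}$, and each of its column sums has absolute value $k$. Each horizontal step of the passage contributes at most $k$ to $\norm{\psi_k}_1$. Thus $kw\le\norm{\psi_k}^2=\norm{\psi_k}_1\le2kw$. It follows that the centered Gaussian variables $Y_k$ satisfy
\[
 \operatorname{Var}Y_k\ge1,\qquad|\operatorname{Cov}(Y_k,Y_l)|\le2\sqrt{k/l}\quad(k\le l).
\]
Their covariance matrix on $\mathcal K$ has operator norm at most $C$. Hence $F=\sum_{k\in\mathcal K}(Y_k-5)_+$ is a $C\sqrt{|\mathcal K|}$-Lipschitz function of $\varepsilon$, and $\E F\ge c|\mathcal K|$. Gaussian concentration gives $\PP\{F=0\}\le\exp(-c|\mathcal K|)$. Since $|\mathcal K|\ge\frac12\log_2(v/a)-1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diagonal}]
Let $M=\lceil C_3D^2\rceil$ for a large universal $C_3$, and put
\[
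 a=\lceil100K^{-2}r\rceil,\qquad v=\lfloor r/(8M)\rfloor,\qquad\kappa=\kappa(3r,3w).
\]
Then $v\ge Ka$, and $\kappa\le K^{-4}\min\{r,w\}$ by~\eqref{eq:kappa}. Suppose the event occurs with the arc $\gamma$. We show that the event of Lemma~\ref{lem:shift} then occurs for many intervals $J$.

\emph{Step 1: the arc is close to a deterministic profile.}
Traverse $\gamma$ from its upper to its lower endpoint, whatever its orientation. By Lemma~\ref{lem:geometry}(a), it takes at most $\kappa$ upward steps. Let $B$ be its bounding rectangle. Up to $CK^{-3}r$ rows, the rows of $B$ form the interval $I$ of $r$ rows directly above $p$, or that directly below $p$. By Lemma~\ref{lem:geometry}(c), the number of horizontal $t$-steps in $B$ exceeds the number of its columns by at most $\kappa$.

Call a column of $B$ \emph{regular} if it contains exactly one horizontal $t$-step in $B$ and at most $K^{-3}r$ pixels of $X_t\cap W$. At most $2K^{-2}w$ columns are irregular, and they contain at most $3K^{-2}w$ horizontal steps of $\gamma$. Each regular column is crossed once by $\gamma$, always in the same direction.

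Let $J$ be an interval of at least $w/20$ columns of $B$ whose end columns are regular. The part $\gamma_J$ of $\gamma$ from one end column to the other, inclusive, is a passage over $J$. On the regular columns of $J$, within $B$, the function $\varphi_{\gamma_J}$ equals $\one_{\{u>t\}}$ or $\one_{\{u\le t\}}$, according to the orientation. Define $\varphi_0$ to be $0$ above $I$, $1$ below $I$, and correspondingly $\one_{\{\theta>t\}}$ or $\one_{\{\theta\le t\}}$ in the rows $I$. There are four possible choices of $\varphi_0$, all deterministic. The functions $\varphi_{\gamma_J}$ and $\varphi_0$ differ on at most $CK^{-3}r$ pixels of each regular column and at most $2r$ pixels of any other column. Thus (P1) holds.

\emph{Step 2: a steep part of the arc.}
The first visits of $\gamma$ to the depths $0,4v,\ldots,4Mv$ below its upper endpoint delimit $M$ consecutive pieces. Since $\gamma$ has at most $2w$ horizontal steps, one piece $\pi$ has at most $2w/M$ of them. On one side of $\pi$, the arc has some number $H\ge w/8$ of horizontal steps. Suppose this is the side before $\pi$, and let $\bn$ point downward. In the other case, reverse the traversal and let $\bn$ point upward.

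Choose one step in a regular column from the first $\lceil H/4\rceil$ of these $H$ steps, and one from the last $\lceil H/M\rceil$. At least half of each group is eligible. The interval $J$ between the two chosen columns, inclusive, has at least $H/2-\kappa\ge w/20$ columns. We obtain at least $cw^2/M$ distinct intervals $J$.

Every point of $\gamma_J$ is at least $4v-\kappa\ge2v$ above the end of $\pi$, so (P2) holds. From the end of $\gamma_J$ nearer to $\pi$, the arc reaches the end of $\pi$ within $4w/M$ horizontal steps. For $m\in[a,2v]$, follow it from that end of $\gamma_J$ until it has first descended by $m$. Apply Lemma~\ref{lem:geometry}(a) to this sub-arc, taking for $\Gamma$ the shortest path whose whole vertical part is adjacent to $\gamma_J$. With the orientation of $\gamma$, this vertical part is the segment in one of the two alternatives of (P3), the same one for every $m$. Its deficit is at most
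\[
 \lambda\kappa(m,4w/M)\le C_1\Bigl(2D\sqrt{\frac{mw}M}+\frac{D^2(m+w)}\lambda\Bigr)\le\sqrt{\frac{mw}{20}}.
\]
The last step uses the choice of $C_3$ and $\asp(m,w)\le6K^2\Lambda=6K^{-8}\lambda^2$. Thus (P3) holds.

\emph{Step 3: averaging.}
There are at most $Cw^2$ pairs $(J,\varphi_0)$ in all. On our event, the event of Lemma~\ref{lem:shift} occurs for at least $cw^2/M$ of them. Its probability is therefore at most $CMK^{-c}$, which is below $10^{-3}/L$ for large $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
Choose $C_2$ so large that $\kappa:=\kappa(2r,s)\le r/1000$, and put $d=\lfloor r/100\rfloor$. Note that $r\ge K^3$, $\kappa<d$ and $3d<s/8$. Suppose the event occurs with the arc $\gamma$. Let $B$ be its bounding rectangle, of height $r'\ge0$, so that $|\gamma|\ge s+r'$. Let $B'$ be $B$ enlarged, within $\Omega$, by $d$ rows above and below.

\emph{Step 1: the arc is isolated.}
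If $B'$ met the top or bottom of $\Omega$, Lemma~\ref{lem:geometry}(c) would give $s+r'\le s/2+r'+2d+\kappa$, which is false. So the enlargement is not truncated. The same lemma shows that $B'$ contains at most $3d$ $t$-steps outside $\gamma$.

Suppose one of them lies within $d/2$ rows of $B$ and in the middle half of the columns. Follow its level line in both directions until it meets $\partial B'$. This happens because $B'$ contains no closed level line. The resulting arc has no step in common with $\gamma$, since the endpoints of $\gamma$ lie on $\partial B'$. Its length is thus at most $3d$, so it cannot reach a vertical side of $B'$. If both its ends are on the same horizontal side, its excess is at least $d>\kappa$. If they are on opposite sides, $B'$ is crossed in both directions. Lemma~\ref{lem:geometry} excludes both cases. Hence all $t$-steps in this central region belong to $\gamma$.

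\emph{Step 2: application of Lemma~\ref{lem:shift}.}
Put $a=\lceil100K^{-2}s/\lambda^2\rceil$ and $v=\lfloor s/(100\lambda^2)\rfloor$. Then $v\ge Ka$, and $2v\le d$ for large $C_2$. Choose a row interval $I$ that contains the rows within $d/4$ of $B$ and lies within $d/2$ of $B$. We can require its endpoints to be multiples of $\lfloor d/8\rfloor$, which leaves at most $C$ possibilities. Define $\varphi_0$ from $I$ as in the preceding proof.

At most $\kappa\le s/250$ columns are crossed more than once by $\gamma$. At most $s/100$ columns contain more than $a$ pixels of $X_t\cap W$. Avoiding these columns, choose the left end of $J$ in the fourth tenth of the columns of $U$ and its right end in the seventh tenth. There are at least $cs^2$ choices, and each has $w\ge s/10$ columns.

The part of $\gamma$ over $J$ is a passage. By Step~1, its function differs from $\varphi_0$ only on $X_t\cap W$, which gives (P1). Property (P2) follows from $2v\le d$. Any segment of length $m\le2v$ has deficit at most $2\lambda m\le\sqrt{mw}$, which gives (P3). Averaging over $(J,\varphi_0)$ as before bounds the probability by $CK^{-c}\le10^{-3}$.
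\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
\emph{Choice of a level and a pixel.}
Put $Z_t=\max_{r,s\ge1}|X_t\cap W(p;r,s)|/(rs)$. For $W=W(p;r,s)$,
\[
 \int_\R\E|X_t\cap W|\,dt=\E\sum_{o\in W}|e_o|\le\sqrt{9rs\,\mu(W)}\le3K^{-20}\omega_p\,rs.
\]
Summing over powers of two gives $\int\E Z_t\,dt\le CL^2K^{-20}\omega_p$. The levels between $\theta_p$ and $\theta_q$ with $|t-\theta_p|\ge\omega_p/2$ and $|t-\theta_q|\ge\omega_q/2$ form an interval of length at least $\omega_p/2$. Fix one of them with $\E Z_t\le K^{-19}$.

Call a pixel \emph{reliable} if it belongs to $X_t$ with probability at most $1/100$. Both $p$ and $q$ are reliable by Markov's inequality, since $\omega_o^2\ge K^{40}\E e_o^2$ for every $o$. At most $100K^{-19}h$ pixels between them are unreliable. Hence there are reliable pixels $p',q'$ on the segment, at distance at most $1+K^{-18}h$, exactly one of which lies in $\{\theta>t\}$.

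Now suppose that the rectangle named in (a) or (b) is good. With probability at least $0.95$, this rectangle is calm, $Z_t\le K^{-18}$, and $p',q'\notin X_t$. We work on this event. On it, there is a horizontal $t$-step $g$ between $p'$ and $q'$.

\emph{Proof of (a).}
The step $g$ is within $K^{-3}r$ rows of $p'$. Follow its level line in both directions until it first meets the boundary of $U=W(p';r,s)$. This happens by Lemma~\ref{lem:geometry}(a). Recall from~\eqref{eq:kappa} that $\kappa(3r,3s)<s$.

Suppose neither end is on a horizontal side of $U$. The ends cannot lie on the same vertical side. If that side is in $\partial\Omega$, this is Lemma~\ref{lem:geometry}(b); otherwise the excess would be at least $2s$. So the arc crosses $U$ horizontally.

It remains to bound the probability that an end lies on a horizontal side. If this side is in $\partial\Omega$, Lemma~\ref{lem:geometry}(b) shows that the other end is on neither $\partial\Omega$ nor a vertical side. In every case, then, some end is on a horizontal side at vertical distance at least $r$ from $p'$. Let $w'\in[1,2s+1]$ be the horizontal extent of the arc from $g$, inclusive, to this end.

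If $w'\ge r/\Lambda$, let $w$ be the power of two in $[w',2w')$. Then $\asp(r,w)\le6\Lambda$, and the event of Lemma~\ref{lem:diagonal} occurs at $p'$. There are at most $2L$ possible values of $w$, so this case has probability at most $0.002$.

If $w'<r/\Lambda$, then $r>\Lambda$, and so $r\ge K^{14}\Lambda=K^4\lambda^2$. Consider the rectangle formed by the outermost $\lfloor r/2\rfloor$ rows of $U$ on the side reached and the columns within $r/\Lambda$ of $p$. A sub-arc inside it joins its top and bottom. Apply the transposed Lemma~\ref{lem:long}, with $(3r/\Lambda,\lfloor r/2\rfloor)$ in place of $(r,s)$. Its enlarged rectangle is calm and contains at most $CK^{-18}r^2/\Lambda=CK^{-8}r^2/\lambda^2$ pixels of $X_t$. This case also has probability at most $0.002$. Part (a) follows, with a crossing at the fixed level $t$.

\emph{Proof of (b).}
We derive a contradiction from goodness. First let $\Lambda\ge K$. One of $K^{14}h$ and $K^{28}h$ lies outside $(\Lambda,K^{14}\Lambda)$. Call it $r$, and put $s=\lfloor\Lambda r\rfloor$. By the proof of (a), with probability at least $0.9$, the event above holds and a $t$-arc crosses $U=W(p';r,s)$ horizontally. The rectangle $U$ has between $s$ and $3s$ columns and at most $3r$ rows. Its enlargement by $3r$ rows is calm and contains at most $CK^{-18}rs\le CK^{-8}s^2/\lambda^2$ pixels of $X_t$. This contradicts Lemma~\ref{lem:long}.

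Now let $\Lambda<K$, so that $\lambda^2<K^{11}$. Put $r=K^{15}h$. By Lemma~\ref{lem:geometry}(a) and~(b), the level line through $g$ reaches a side of $W(p;r,r)$ that is not in $\partial\Omega$. It therefore traverses the outermost $\lfloor2r/3\rfloor$ rows or columns on that side. Lemma~\ref{lem:long} or its transpose applies to each of these four rectangles, with $(2r+1,\lfloor2r/3\rfloor)$ in place of $(r,s)$, because the relevant part of $X_t$ has at most $CK^{-18}r^2\le CK^{-7}r^2/\lambda^2$ pixels. An event of probability at least $0.95$ would then have probability at most $0.004$.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:cart}--\ref{cor:examples}}\label{app:corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:cart}]
By~\cite[Theorem~2.1]{CGCART}, the risk of Dyadic CART is at most
\[
 C\min_f\{\norm{\theta-f}^2+k_{\rm rdp}(f)\log N\},
\]
where $k_{\rm rdp}(f)$ is the least size of a partition obtained by recursive halving on whose cells $f$ is constant. Every rectangle is a disjoint union of at most $CL^2$ products of intervals from the halving hierarchy. Every partition into such products is recursive: a full-width cell and a different full-height cell would intersect, so one of the two halvings cuts no cell. Hence $k_{\rm rdp}(f)\le CL^2k(f)$, and the risk is at most $CL^3\cC$. Now apply Theorem~\ref{thm:lower}.
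\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dimension}]
Write $\partial=\partial\TV(\theta)$ and $F(\lambda)=\E\dist^2(\varepsilon,\lambda\partial)$. Omit the argument $\theta$ from $k$, $\beta$, $J$ and $\delta$, and put $\lambda_0=C_0L^{3/4}$.

\emph{Step 1: large amplitudes.}
Apply Theorem~\ref{thm:main} to $a\theta$ and let $a\to\infty$. On any bounded set of arrays $h$, we have $\TV(a\theta+h)=a\TV(\theta)+\max_{g\in\partial}\ip gh$ for large $a$. The error is bounded coordinatewise by $|\varepsilon_p|+4\lambda$. It therefore eventually equals $\varepsilon$ minus the projection of $\varepsilon$ onto $\lambda\partial$. By dominated convergence,
\[
 \cR\to F(\lambda),\qquad\cB\to\lambda^2\dist^2(0,\partial).
\]
Also $\cC\to k$. At most $hJ$ pairs in $\mathcal P_h$ have unequal values, so $\cS\to J/\lambda^2$.

For a run $P$, let $c_P$ be the number of its smaller neighbors in its line minus the number of its larger ones. Then $|c_P|\in\{1,2\}$ for extremal runs, and $c_P=0$ otherwise. For large $a$, the flow of Lemma~\ref{lem:flow} equals $\lambda\operatorname{sign}(\nabla\theta)$ on the jumps of $\theta$. Its divergence in the direction of $P$ thus sums to $\lambda c_P$ over $P$. Cauchy--Schwarz gives $\dist^2(0,\partial)\ge\beta$. Conversely, interpolate the signs of the jumps linearly along each run, with value zero at the boundary of the grid. This gives a subgradient of squared norm at most $2\sum_Pc_P^2/|P|\le8\beta$. Therefore
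\[
 F(\lambda)\asymp_{\log}\lambda^2\beta+k+J/\lambda^2\qquad(\lambda\ge\lambda_0).
\]
Since $0<\beta\le2J$, the infimum over $\lambda\ge\lambda_0$ is $\asymp_{\log}k+\sqrt{\beta J}$.

\emph{Step 2: smaller $\lambda$.}
For $\lambda\le1$, the entries of every element of $\lambda\partial$ are bounded by four. So $F(\lambda)\ge cN\ge c'(k+\sqrt{\beta J})$. For $1\le\lambda\le\lambda_0$, convexity gives $\lambda_0\partial=\lambda\partial+(\lambda_0-\lambda)\partial$, and Jensen's inequality gives $F(\lambda)\ge\dist^2(0,\partial)$. Hence $\sqrt{F(\lambda_0)}\le(1+\lambda_0)\sqrt{F(\lambda)}$. It follows that $\inf_{\lambda\ge0}F(\lambda)\asymp_{\log}k+\sqrt{\beta J}$.

\emph{Step 3: exchanging the minimum and the expectation.}
Clearly $\delta\le\inf F$. Also $\delta\ge1$, since $\partial$ is orthogonal to the constants. Let $d_-(\lambda)$ and $d_+(\lambda)$ be the minima of $\dist(\varepsilon,\lambda'\partial)$ over $0\le\lambda'\le\lambda$ and over $\lambda'\ge\lambda$. This distance is convex in $\lambda'$. So the larger of $d_\pm(\lambda)$ is $\dist(\varepsilon,\lambda\partial)$, and the smaller has second moment $\delta$. We have $d_+(0)\le d_-(0)$, while $\E d_+(\lambda)\to\infty$ because $0\notin\partial$. By continuity, $\E d_+=\E d_-$ at some $\lambda$. Both variables are $1$-Lipschitz in $\varepsilon$, so $\E(d_+-d_-)^2\le4$ there. At this value, $\sqrt{F(\lambda)}\le\sqrt\delta+2\le3\sqrt\delta$.
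\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
If $\theta$ depends only on $i$, then $\theta^\lambda$ is the one-dimensional solution in each column. Let $1\le\lambda\le n/10$. For the step, each level moves by order $\lambda/n$, so $\cB\asymp\lambda^2$. Also $1\le\cC\le2$ and $\cS=n/\lambda^2$.

For the ramp, the solution clips order $\sqrt{\lambda n}$ entries at each end of each column, so $\cB\asymp\lambda^{3/2}n^{1/2}$. Strips of height of order $n^{1/3}$ give $\cC\le Cn^{2/3}$, and
\[
 \cS=\max_{1\le h<n}n(n-h)\min\{h^2/n^2,(\lambda h)^{-2}\}\asymp n/\lambda.
\]
For both signals, $\cB\ge cn^2$ when $\lambda\ge n/10$. Minimizing over $\lambda$ gives risks $n^{1/2}$ and $n^{4/5}$, up to logarithmic factors.

For the third signal, let constants depend on $F$. Comparing objective values gives $\cB\le2\lambda\TV(\theta)\le C\lambda n$. The Lipschitz bound gives $\cS\le Cn/\lambda$, and squares of side of order $\sqrt n$ give $\cC\le Cn$. For the lower bound, take a square of $cN$ vertices on which both partial derivatives are bounded away from zero. Suppose a rectangle meets this square in $r$ rows and $s$ columns. Any constant fit on it has squared error at least $c\,rs(r^2+s^2-2)/n^2$. Its contribution to~\eqref{eq:C} is thus at least $1+c\,rs(rs-1)/n^2\ge c'rs/n$. Summing gives $\cC\ge cn$, and Theorem~\ref{thm:main} completes the proof.
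\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AW} M.~Aizenman and J.~Wehr. Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.} 130, 1990.
\bibitem{ALMT} D.~Amelunxen, M.~Lotz, M.~B. McCoy and J.~A. Tropp. Living on the edge: phase transitions in convex programs with random data. \emph{Inf. Inference} 3, 2014.
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{Brezis} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{CX} J.-F. Cai and W.~Xu. Guarantees of total variation minimization for signal recovery. \emph{Inf. Inference} 4, 2015.
\bibitem{CGTV} Sabyasachi Chatterjee and S.~Goswami. New risk bounds for 2D total variation denoising. \emph{IEEE Trans. Inform. Theory} 67, 2021.
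\bibitem{CGCART} Sabyasachi Chatterjee and S.~Goswami. Adaptive estimation of multivariate piecewise polynomials and bounded variation functions by optimal decision trees. \emph{Ann. Statist.} 49, 2021.
\bibitem{Ch14} Sourav Chatterjee. A new perspective on least squares under convex constraint. \emph{Ann. Statist.} 42, 2014.
\bibitem{DHL} A.~S. Dalalyan, M.~Hebiri and J.~Lederer. On the prediction performance of the Lasso. \emph{Bernoulli} 23, 2017.
\bibitem{DEHP} B.~Dembin, D.~Elboim, D.~Hadas and R.~Peled. Minimal surfaces in random environment. arXiv:2401.06768, 2024.
\bibitem{DW} J.~Ding and M.~Wirth. Correlation length of the two-dimensional random field Ising model via greedy lattice animal. \emph{Duke Math. J.} 172, 2023.
\bibitem{Donoho} D.~L. Donoho. CART and best-ortho-basis: a connection. \emph{Ann. Statist.} 25, 1997.
\bibitem{GMS} M.~Genzel, M.~M\"arz and R.~Seidel. Compressed sensing with 1D total variation: breaking sample complexity barriers via non-uniform recovery. arXiv:2001.09952, 2020.
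\bibitem{HR} J.-C. H\"utter and P.~Rigollet. Optimal rates for total variation denoising. \emph{Conference on Learning Theory}, 2016.
\bibitem{OPW} F.~Otto, M.~Palmieri and C.~Wagner. On minimizing curves in a Brownian potential. arXiv:2503.12471, 2025.
\bibitem{OH} S.~Oymak and B.~Hassibi. Sharp MSE bounds for proximal denoising. \emph{Found. Comput. Math.} 16, 2016.
\bibitem{PY} M.~S. Paterson and F.~F. Yao. Optimal binary space partitions for orthogonal objects. \emph{J. Algorithms} 13, 1992.
\bibitem{ROF} L.~I. Rudin, S.~Osher and E.~Fatemi. Nonlinear total variation based noise removal algorithms. \emph{Physica D} 60, 1992.
\bibitem{SWT} V.~Sadhanala, Y.-X. Wang and R.~J. Tibshirani. Total variation classes beyond 1d: minimax rates, and the limitations of linear smoothers. \emph{Advances in Neural Information Processing Systems}, 2016.
\bibitem{Shang} Z.~Shang. On the instance-specific sharp rates for constrained least squares estimators in the sequence model. arXiv:2611.11959, 2026.
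\bibitem{vdGW} S.~van de Geer and M.~J. Wainwright. On concentration for (regularized) empirical risk minimization. \emph{Sankhy\=a A} 79, 2017.
\bibitem{Zhang} T.~Zhang. Elementwise error, risk, and level-set geometry for two-dimensional total variation denoising. arXiv:2611.40270, 2026.
\end{thebibliography}
\end{document}
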